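# A short proof of the classification of graphs and relational structures identified by C²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer, Schweitzer and Selman classified the graphs, and more generally the finite relational structures, that two-variable counting logic defines up to isomorphism. We give a short, self-contained proof of both classifications. The local conditions come from one gap in the possible degrees, valid for any number of colours. The global conditions come from a four-term identity for the overlap of two regular graphs. The only outside results used are textbook theorems of Euler, Petersen and König.

## 1. The theorems

The logic C² is first-order logic with two variables and counting quantifiers $\exists^{\ge k}$. A finite structure is *identified* if some C² sentence defines it up to isomorphism.

We encode a structure $G$ as a finite set $V$ with a colouring $c$ of $V\times V$. The colours of the pairs $(v,v)$ are not used on other pairs, and $c(v,u)=c(u,v)^*$ for a fixed involution $*$ on the colours. This covers graphs, with colours "edge" and "non-edge", and the vertex- and edge-coloured partially oriented graphs of [7].

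For a relational structure, colour each pair by its atomic type. This loses information only if there are at least three elements and a relation symbol of arity at least three. Such a structure is never identified, because C² cannot see tuples with three distinct entries.

**Cells, blocks and layers.** A *cell* is a class of vertices satisfying the same C² formulas. Each cell $P$ is defined in $G$ by a formula $\varphi_P(x)$. So, for cells $P,Q$ and a colour $a$, the number
$$N(P,Q,a)=|\{w\in Q: c(v,w)=a\}|$$
is the same for all $v\in P$.

The coloured pairs between two different cells form a *cross block*. Each colour occurring from the first cell to the second defines a biregular bipartite graph. The coloured pairs of distinct vertices of one cell form its *inner block*. There each occurring set $\{a,a^*\}$ defines a regular graph. If $a\ne a^*$, this graph is oriented, with equal in- and out-degrees. We call these graphs the *layers* of the block.

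The *type* of a cell lists the degrees of its inner layers, with an arrow on the oriented ones. For example, $(\vec2)$ is a directed triangle. A cell is *plain* if it is a singleton or its inner block is a single unoriented layer. It is *exceptional* if its type is in this table.

| Cell size | Exceptional types |
|---|---|
| even $n\ge4$ | $(1,n-2)$ |
| 3 | $(\vec2)$ |
| 4 | $(1,1,1)$, $(1,\vec2)$ |
| 5 | $(\vec4)$, $(2,2)$, $(2,\vec2)$ |
| 6 | $(1,1,3)$, $(1,1,1,1,1)$ |

A cross block between $P$ and $Q$, where $|P|\le|Q|$, is

- *trivial* if it has one layer;
- a *star block* if it has two layers, one of which gives each vertex of $Q$ exactly one neighbour in $P$;
- *Latin* if $|P|=|Q|=3$ and its layers are three perfect matchings.

In a star block, $|P|\ge2$ and $|P|$ divides $|Q|$. We write $P\ll Q$ for a star block with $|P|<|Q|$. The *exceptions* are the exceptional cells and the Latin blocks. The *skeleton* is the graph on the cells whose edges are the nontrivial cross blocks.

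**Theorem 1** (Kiefer, Schweitzer, Selman [7]). *A structure is identified if and only if:*

1. *every cell is plain or exceptional;*
2. *every cross block is trivial, a star block or Latin;*
3. *the skeleton is a forest;*
4. *no path $P_0,\dots,P_t$ in the skeleton has $P_0\ll P_1$ and $P_t\ll P_{t-1}$;*
5. *no path $P_0,\dots,P_t$ in the skeleton has $P_0\ll P_1$ and $P_t$ exceptional;*
6. *each component of the skeleton contains at most one exception.*

The *flip* of a graph is obtained by complementing every block with more edges than non-edges, and colouring each vertex by its cell. A *bouquet* consists of five copies of a rooted tree whose roots are joined in a pentagon. A *bouquet forest* is a disjoint union of vertex-coloured trees and pairwise non-isomorphic vertex-coloured bouquets.

**Theorem 2** ([7]; in an equivalent form, [1]). *A graph is identified if and only if its flip is a bouquet forest.*

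### Earlier proofs and what is new

I know of two earlier proofs, and recent work [3] still cites these two. The comparison below refers to their arXiv versions.

Arvind, Köbler, Rattan and Verbitsky [1] treat graphs only. They take the classification of single blocks from Johnson [6] and Koren [8], and then exclude four global configurations one by one.

Kiefer, Schweitzer and Selman [7] first prove Theorem 2, with a separate construction for each forbidden configuration. They then classify the blocks a second time, for three or more colours. For inner blocks this is a long case analysis by parity, by a "sum condition" and by the two smallest degrees. Finally they examine the possible pairs of exceptions.

The contribution of this paper is a simpler proof of the same theorems.

- **Blocks are classified once.** Lemma 3 gives a gap in the degree of every *union* of layers. It replaces the four lemmas on regular and biregular graphs in [7], and the theorems of Johnson and Koren in [1].
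- **Conditions 3–6 are proved together.** Lemma 5 replaces the separate constructions for combinations of stars, matchings, pentagons and the other exceptions on four or more vertices.
- **Theorem 1 is proved directly.** Theorem 2 becomes a corollary. The inversion and orbit theorems of [7] are not needed.

Several ingredients are borrowed. Lemma 1 is standard (see [5]), and both earlier proofs rest on it. Both also transport structure along perfect matchings. From [7] come the use of Euler's and König's theorems, the comparison of connected and disconnected bipartite graphs, the reversal of one step in a circulant tournament, and the cyclic order induced by a Latin block. Lemma 2(c) uses the classical doubling construction for 1-factorizations. The alternating sum in Lemma 5 is a familiar device, used for graph intersections by Bollobás and Scott [2].

We use three textbook facts [4].

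- **Euler.** A graph with all degrees even has an orientation in which each vertex has equal in- and out-degree.
- **Petersen.** A regular graph of even degree decomposes into 2-factors.
- **König.** A regular bipartite graph decomposes into perfect matchings.

## 2. Rewiring

A *rewiring* of $G$ is a structure on $V$ that has the same numbers $N(P,Q,a)$ for the same sets $P,Q$.

**Lemma 1.** *$G$ is identified if and only if every rewiring is isomorphic to $G$ by a map preserving each cell.*

*Proof.* Let $H$ be a rewiring. We claim that the truth of a formula $\psi(x,y)$ at $(u,v)$ depends only on the cells of $u,v$ and the colour of $(u,v)$, in the same way in $G$ and $H$. This is clear for atomic formulas and is preserved by connectives. For $\exists^{\ge k}y\,\psi$, the number of witnesses at $u\in P$ is, by induction, a fixed sum of numbers $N(P,Q,a)$. Quantifying $x$ is symmetric.

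So $H$ satisfies the same sentences as $G$, and $\varphi_P$ defines $P$ in $H$ too. If $G$ is identified, then $H\cong G$, and the isomorphism preserves cells.

Conversely, one C² sentence says that the $\varphi_P$ partition the universe into sets of sizes $|P|$ with the numbers $N(P,Q,a)$. Each of its models is isomorphic to a rewiring. ∎

The same induction shows that a structure whose vertices all have the same colour degrees has a single cell. Thus Theorem 1 includes the classification of colour-regular structures in [7].

From now on, isomorphisms preserve cells. Blocks can be rewired independently. To rewire one, it suffices to decompose its complete or complete bipartite graph into graphs with the degrees of the layers. Euler's theorem supplies any orientations needed.

## 3. One block: conditions 1 and 2

**Lemma 2.** *Let $W$ be a nonempty union of layers of one block. Rewiring that block can turn $W$ into:*

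- *(a) any biregular graph with the same degrees, for a cross block;*
- *(b) any regular graph of the same degree, for an inner block of odd order;*
- *(c) any bipartite regular graph of the same degree $d$, for an inner block of order $2h$ with $d<h$. If $d\ge3$, it can also turn $W$ into a graph containing a triangle.*

*Proof.* Call a spanning biregular (for inner blocks, regular) subgraph of least positive degree a *slice*. Each layer has the degrees of a whole number of slices. So any decomposition of the block into slices can be dealt out to the layers, and we may choose which slices go to $W$.

(a) Let the cells have sizes $m,n$, and put $g=\gcd(m,n)$. A biregular graph between them has degrees $tn/g$ and $tm/g$ for some integer $t$. Split every vertex into vertices of degree $t$ and apply König's theorem. This decomposes the graph into $t$ slices. Do this for the desired graph and for its bipartite complement.

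(b) All regular graphs of odd order have even degree. Apply Petersen's theorem to the desired graph and its complement.

(c) Apply König's theorem to the desired graph and to its complement in $K_{h,h}$. The complement supplies at least one perfect matching. Write it as $M=\{xx':x\in\mathbb Z_h\}$. The edges of $M$ and the edges inside the two sides split into $h$ perfect matchings, one for each $i\in\mathbb Z_h$:
$$\{xy,\ x'y' : x+y=i,\ x\ne y\}\ \cup\ \{xx':2x=i\}.$$
Together with the matchings other than $M$, these decompose $K_{2h}$ as required. If $d\ge3$, we may instead give $W$ the three slices containing the sides of some triangle. ∎

For the rest of this section and in Section 4, assume that $G$ is identified.

**Lemma 3 (degree gap).** *Let $W$ be a union of layers of one block.*

- *(a) In a cross block with $m=|P|\le|Q|=n$, the degree $d$ of $W$ at the vertices of $Q$ cannot satisfy $2\le d\le m/2$.*
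- *(b) In an inner block of order $n\ge7$, the degree $d$ of $W$ cannot satisfy $2\le d<n/2$.*

*Proof.* Otherwise Lemma 2 allows two non-isomorphic choices of $W$, as follows, contrary to Lemma 1.

(a) Put $\delta=d/m$. The degree at $P$ is $e=\delta n$. Space each of $P$ and $Q$ evenly on a circle of length 1, and join $q\in Q$ to the points of $P$ in $[q,q+\delta)$. This graph has the right degrees. The arcs of consecutive points of $Q$ share a half-open arc of length $\delta-1/n\ge1/m$, which contains a point of $P$. So the graph is connected.

For a disconnected choice, take $K_{d,e}$ together with the same construction on the remaining $m-d$ and $n-e$ vertices, using arcs of length $\delta/(1-\delta)\le1$.

(b) If $d=2$, take $C_n$ and the disjoint union $C_4+C_{n-4}$. Both are bipartite when $n$ is even.

If $d\ge3$ and $n$ is even, take a bipartite graph and a graph containing a triangle.

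Otherwise $n=2k+1$ and $d=2s$, with $2\le s\le k/2$. On $\mathbb Z_n$, join the vertices at cyclic distance at most $s$. Then every edge lies in a triangle. Alternatively, join those at distance more than $k-s$. Then the edge $\{0,k\}$ lies in no triangle, since every vertex is within $\lceil k/2\rceil\le k-s$ of $0$ or $k$. ∎

**Proof of condition 2.** Use the notation of Lemma 3(a). At most one layer has degree above $m/2$, and all others have degree 1. If two layers have degree 1, their union forces $m\le3$. So the degrees are $(m)$, $(1,m-1)$ or $(1,1,1)$. The first two give trivial blocks and star blocks.

In the third case $n=3k$. Label both $P$ and the layers by $\mathbb Z_3$, so that each vertex of $Q$ defines a bijection from $P$ to the layers. Split $Q$ into triples. We obtain a rewiring by giving each triple either the three bijections $x\mapsto i+x$ or the three bijections $x\mapsto i-x$. If $k\ge2$, the number of distinct bijections used can be 3 or 6. Hence $k=1$ and the block is Latin. ∎

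**Proof of condition 1.** For a cell of size $n\ge7$, the same reasoning with Lemma 3(b) leaves only the degree lists $(n-1)$ and $(1,n-2)$.

For $n=6$, no layer has degree 2. It could be rewired to a hexagon by Lemma 2(c), and also to two triangles, whose complement $K_{3,3}$ splits into perfect matchings. For odd $n$, all degrees are even. So the only further lists for $n\le6$ are
$$(1,1,1),\quad(2,2),\quad(1,1,3),\quad(1,1,1,1,1).$$

Only layers of even degree can be oriented. It remains to exclude
$$(\overrightarrow{n-1})\text{ for odd }n\ge7,\qquad(1,\overrightarrow{n-2})\text{ for even }n\ge6,\qquad(\vec2,\vec2).$$
Put $k=\lfloor(n-1)/2\rfloor$. Realize each type on $\mathbb Z_n$ by the arcs $x\to x+i$ for $1\le i\le k$. For even $n$, antipodal pairs form the matching. For $n=5$, steps 1 and 2 form the two layers. Reversing all arcs of step $k$ gives a second rewiring. Both are translation invariant, so an isomorphism between them could be chosen to fix $0$.

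Before the reversal, the out-neighbours $1,\dots,k$ of $0$ span a transitive tournament. The reversal replaces $k$ by $-k$. In the first case this creates the directed triangle $1\to2\to-k\to1$. In the second it creates the matching edge $\{1,-k\}$. In the third it changes the layer joining the two out-neighbours. So the rewirings are not isomorphic. ∎

The blocks that survive are indeed unique.

**Lemma 4.** *Taken by itself, an exception is isomorphic to each of its rewirings.*

*Proof.* A perfect matching of given order is unique up to isomorphism. So is a 2-regular layer, oriented or not, on at most five vertices. This settles $(1,n-2)$, $(\vec2)$, $(1,\vec2)$, $(2,2)$ and $(2,\vec2)$.

Two disjoint perfect matchings on four or six vertices form a single alternating cycle. This settles $(1,1,1)$, $(1,1,3)$ and Latin blocks.

For $(1,1,1,1,1)$, label the alternating hexagon of the first two layers cyclically by $\mathbb Z_6$. Two triangles and three diameters remain. Each diameter has the colour of the opposite side in both triangles. So the diameters have distinct colours and determine the rest. The symmetries $x\mapsto x+2$ and $x\mapsto1-x$ of the alternating hexagon generate all permutations of the diameters.

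For $(\vec4)$, fix a vertex with out-neighbours $w\to x$ and in-neighbours $y\to z$. The degrees force $x\to y$, $x\to z$, $w\to y$ and $z\to w$. ∎

## 4. Several blocks: conditions 3–6

**Lemma 5 (overlap).** *Let $A$ and $B$ be regular graphs on the same vertex set, each neither empty nor complete. Then the number $|A\cap\pi B|$ of common edges is not the same for all vertex permutations $\pi$.*

*Proof.* In $A$, take a vertex $v$ with a neighbour $u$ and a non-neighbour $u'\neq v$. Since $u$ and $u'$ have equal degrees, $u'$ has a neighbour $v'\ne u$ not adjacent to $u$. So $uv,u'v'$ are edges and $uv',u'v$ are not. Relabel $B$ so that the same four vertices have this property in $B$.

Let $\sigma=(u\,u')$ and $\tau=(v\,v')$, and identify graphs with their indicator functions on unordered pairs. The function $B-\sigma B-\tau B+\sigma\tau B$ vanishes on every pair fixed by $\sigma$ or $\tau$. Only the four pairs above remain. Of these, $A$ contains $uv$ and $u'v'$, where the function equals 2. Hence
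$$|A\cap B|-|A\cap\sigma B|-|A\cap\tau B|+|A\cap\sigma\tau B|=4,$$
and the four overlaps are not all equal. ∎

A *mark* at a cell $Q$ is a star block $P\ll Q$, a Latin block at $Q$, or the inner block of $Q$ if $Q$ is exceptional. Each mark defines a *pattern* on $Q$, which isomorphisms respect.

- If $|Q|\ge4$, the pattern is a regular graph, neither empty nor complete. For a star block, join leaves of the same star. For type $(\vec4)$, join the two out-neighbours of each vertex. This gives a pentagon, since by Lemma 4 the tournament is $x\to x+1,x+2$ on $\mathbb Z_5$. For any other exceptional type, take a fixed layer and ignore its orientation.
- Otherwise $|Q|=3$, and the pattern is a cyclic order. For type $(\vec2)$, take the directed triangle. For a Latin block, go out along the first layer and back along the second.

Rewiring a mark can replace its pattern by any permuted copy. For a Latin block, exchange the second and third layers: this reverses the cyclic order and keeps the first layer. For any other mark, permute $Q$ in that block alone.

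Call a path or cycle of the skeleton *level* if its cells all have the same size. A path may be a single cell.

**Lemma 6.** *There is no level cycle, and no level path with two different marks, one at each end.*

*Proof.* By condition 2, every block along a level path or cycle has a layer that is a perfect matching. Fix one, choosing the first layer if the block is Latin.

Around a cycle, these matchings compose to a permutation of a cell with at least two elements. Permuting that cell in just one block of the cycle makes the composite the identity or not, as we please. This gives two non-isomorphic rewirings.

Along a path, the matchings identify the two end cells, so both patterns lie on one set. Rewiring one mark permutes its pattern arbitrarily and changes neither the matchings nor the other pattern. If the patterns are graphs, Lemma 5 lets us change their number of common edges. If they are cyclic orders, we can make them agree or disagree. Again we get non-isomorphic rewirings. ∎

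**Proof of conditions 3–6.** Suppose one of them fails. Then the skeleton contains a cycle, a path as in condition 4 or 5, or a path joining two different exceptions. On this cycle or path, take a maximal run of consecutive cells of the largest size. Since there is no level cycle, the run is a level path.

At each end of the run, the cycle or path either continues to a smaller cell or stops at an exception. Either way there is a mark at that end. The two marks are different blocks, contradicting Lemma 6. ∎

## 5. The conditions are sufficient

Assume conditions 1–6. Root each tree of the skeleton at its exception if it has one, and otherwise at a smallest cell. For a Latin block, the root consists of both cells.

By conditions 2 and 6, each non-root cell $Q$ is joined to its parent $P$ by a star block. We claim that $|P|\le|Q|$. Otherwise $Q\ll P$, and by condition 4 the sizes never decrease on the path from $Q$ to the root. The path therefore ends in a cell of size at least $2|Q|\ge4$. This is neither a smallest cell nor part of a Latin block, and by condition 5 it is not exceptional. This contradicts the choice of root.

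So each vertex of $Q$ has one parent in $P$, and each vertex of $P$ has $|Q|/|P|$ children in $Q$. The same holds in every rewiring $H$.

Choose an isomorphism from $G$ to $H$ on each root, using Lemma 4 for exceptions and any bijection for a root that is a plain cell. Extend it away from the roots, cell by cell, by mapping the children of each vertex bijectively to the children of its image. This preserves all star blocks. The remaining blocks are trivial or lie inside plain cells, so they are preserved too. By Lemma 1, $G$ is identified. This proves Theorem 1. ∎

## 6. Graphs: proof of Theorem 2

Let $F$ be the flip of a graph $G$.

Suppose that $G$ is identified. The only exceptions possible in a graph are $(1,n-2)$ and $(2,2)$. In $F$ these become a perfect matching and a pentagon. Star blocks become unions of stars, and all other blocks become empty. By Section 5, $F$ grows from its roots by attaching leaves cell by cell, and vertices of the same cell receive isomorphic trees. So its components are trees and one bouquet for each pentagon cell. Different bouquets have differently coloured pentagons. Hence $F$ is a bouquet forest.

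Conversely, suppose that $F$ is a bouquet forest. Complementing fixed blocks commutes with cell-preserving maps. By Lemma 1, it therefore suffices to show that every rewiring of $F$, with respect to the cells of $G$, is isomorphic to $F$.

As long as possible, delete a cell consisting of leaves whose neighbours lie in another cell. As in Section 5, an isomorphism on what remains extends over the deleted cells. In the remainder, the neighbour of a leaf lies in the same cell and so is also a leaf. The remaining components are thus isolated vertices, single edges inside a cell, and the pentagons of the bouquets.

We claim that each pentagon is a cell. On a pentagon, the cells of two consecutive vertices determine the cell of the next. If two pentagons met a common cell, we could therefore walk around both through the same sequence of cells. The coloured tree deleted from a vertex depends only on its cell, so the two bouquets would be isomorphic. As this is excluded, each pentagon is a union of cells.

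If a pentagon consisted of several cells, one of them would have size 1 or 3, coprime to the sizes of the others. A biregular graph between sets of coprime sizes is empty or complete, and hence is empty in $F$. This would disconnect the pentagon, which proves the claim.

The remainder is therefore a disjoint union of cells, each edgeless, a perfect matching or a pentagon. It is isomorphic to each of its rewirings, so $G$ is identified. ∎

## References

1. V. Arvind, J. Köbler, G. Rattan and O. Verbitsky, *Graph isomorphism, color refinement, and compactness*, Computational Complexity 26 (2017). arXiv:1502.01255.
2. B. Bollobás and A. Scott, *Intersections of hypergraphs*, arXiv:1408.6348 (2014).
3. L. Coste, M. Csikós and L. Viennot, *Color refinement distinguishes connected rooted outerplanar graphs*, arXiv:2611.18391 (2026).
4. R. Diestel, *Graph Theory*, 5th edition, Springer, 2017, Sections 1.8 and 2.1.
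5. N. Immerman and E. Lander, *Describing graphs: a first-order approach to graph canonization*, in Complexity Theory Retrospective, Springer, 1990.
6. R. H. Johnson, *Simple separable graphs*, Pacific Journal of Mathematics 56 (1975).
7. S. Kiefer, P. Schweitzer and E. Selman, *Graphs identified by logics with counting*, arXiv:1503.08792 (2015).
8. M. Koren, *Pairs of sequences with a unique realization by bipartite graphs*, Journal of Combinatorial Theory, Series B 21 (1976).
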